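\documentclass[12pt]{article}
\usepackage[top=1.5in, bottom=1.5in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\UGW}{\mathrm{UGW}}

\begin{document}
\title{On invariant line ensembles and spectral measures of unimodular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Unimodular random trees are the local limits of large graphs with few short cycles (see \cite{AL}). The best known examples are the unimodular Galton--Watson trees, which describe Erd\H os--R\'enyi graphs of bounded average degree and random graphs with prescribed degrees. The eigenvalue distribution of such graphs converges to the expected spectral measure of the limiting tree. This measure is rarely computable, and it may have a dense set of atoms. It is therefore natural to ask how much of it is continuous.

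Bordenave, Sen and Vir\'ag \cite{BSV} found a geometric lower bound. An invariant line ensemble is a random family of disjoint bi-infinite paths in the tree, chosen without reference to the root. They proved that the mass of the continuous part of the expected spectral measure is at least the density of any such ensemble. They also constructed ensembles of positive density in trees with at least two ends, and deduced that the limiting spectral measure of a supercritical Erd\H os--R\'enyi graph has a continuous part. Later Salez \cite{Sa} gave a formula for the mass of an individual atom, and Bordenave \cite{Bo} extended the monotone labelling method of \cite{BSV} from atoms to short intervals.

This article concerns the largest possible density of an invariant line ensemble, about which three questions were left open in \cite{BSV}. Question 5.8 asks for its value on a unimodular Galton--Watson tree. Question 5.9 asks whether the removal of an optimal ensemble from such a tree leaves only finite components. Question 1.12 asks whether the largest density tends to $1$, uniformly in the maximal degree $d$, when the ratio of the mean degree to $d$ tends to $1$. The general bounds of \cite{BSV} never exceed $\frac13$, and we do not know of any later improvement.

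We answer all three questions. For a Galton--Watson tree with finite mean degree we express the largest density through an explicit distributional equation on the half-integers (Theorem \ref{ThMain}), and we show that the complement of every optimal ensemble has finite components (Theorem \ref{ThFinite}). For general trees we find the best function in Question 1.12 (Theorem \ref{ThDegree}) and the best constant in the second moment bound of \cite{BSV} (Proposition \ref{PropSecond}). This gives sharp lower bounds for the continuous part of the spectral measure (Corollary \ref{CoSpectral}).

Our equation comes from splitting the tree at a vertex and comparing the generating functions of the branches. The resulting recursion, and its limit for large weights, were studied non-rigorously by Marinari and Semerjian \cite{MS} in connection with long cycles in random graphs. For the longest cycle in an Erd\H os--R\'enyi graph of large average degree, a scaling limit was obtained by other means by Anastos and Frieze \cite{AF}. We make no statement about cycles in finite graphs. Solving an optimization problem on a random tree by a distributional equation is the objective method of Aldous and Steele \cite{AS}. For matchings, a passage to zero temperature followed by an optimization over fixed points was carried out by Bordenave, Lelarge and Salez \cite{BLS}. The recursion for matchings is monotone, and ours is not. Instead of monotonicity we use a local identity which makes every nontrivial solution an upper bound.

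The paper is organized as follows. Section \ref{SecPrelim} contains the definitions and the statements. In Section \ref{SecMarked} we describe two constructions of invariant markings and derive the recursion for generating functions. Theorem \ref{ThMain} is proved in Section \ref{SecMain} and Theorem \ref{ThFinite} in Section \ref{SecFinite}. Section \ref{SecDegree} treats general unimodular trees. In Section \ref{SecAdd} we write the distributional equation as a system of scalar equations.

\section{Preliminaries and the main results}\label{SecPrelim}
\subsection{Unimodular trees and spectral measures.}
All trees are locally finite, and their vertices and directed edges may carry marks. A random rooted marked tree $(T,o)$ is \emph{unimodular} if it satisfies the mass transport principle
\begin{equation}\label{EqMTP}
\E\sum_{v\in T}f(T,o,v)=\E\sum_{v\in T}f(T,v,o)
\end{equation}
for every nonnegative Borel function $f$ of isomorphism classes of doubly rooted marked trees. A random marking of $(T,o)$ is \emph{invariant} if the marked tree is unimodular. We use the following standard facts (see \cite{AL}).
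\begin{itemize}
\item It suffices to check \eqref{EqMTP} for functions supported on pairs of neighbors.
\item Local weak limits of unimodular marked trees are unimodular.
\item A property which holds almost surely at the root holds almost surely at every vertex.
\item Two invariant markings, taken conditionally independent given the tree, together form an invariant marking.
\end{itemize}
The adjacency operator of a unimodular tree is almost surely essentially self-adjoint. We write $\mu_T$ for the expectation of its spectral measure at the vector $\delta_o$.

Let $\pi=(\pi_k)_{k\geqslant0}$ be a probability distribution with finite positive mean $m$. Throughout, $N$ and $\widehat N$ are random variables with
$$\PP(N=k)=\pi_k,\qquad \PP(\widehat N=k)=\frac{(k+1)\pi_{k+1}}{m}.$$
In the \emph{unimodular Galton--Watson tree} $\UGW(\pi)$ the number of children of the root is distributed as $N$, the number of children of any other vertex is distributed as $\widehat N$, and all these numbers are independent. The tree is \emph{supercritical} if $1<\E\widehat N\leqslant\infty$. In this case $\pi_k>0$ for some $k\geqslant3$, and the function $\varphi(s)=\E s^{\widehat N}$ has exactly two fixed points in $[0,1]$, namely $1$ and the extinction probability $q<1$.

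\subsection{Line ensembles.}
\begin{Def}[\cite{BSV}]
An \emph{invariant line ensemble} of a unimodular tree $(T,o)$ is an invariant random set of edges $L$ in which every vertex has degree $0$ or $2$. We write $v\in L$ if $v$ has degree $2$ in $L$. The \emph{density} of $L$ is $\PP(o\in L)$, and $\Sigma(T)$ is the supremum of the densities. An ensemble of density $\Sigma(T)$ is called \emph{maximal}.
\end{Def}
\noindent The laws of $\{0,1\}$-markings of a given random rooted tree form a compact set, so a maximal ensemble exists. By Theorem 1.5 of \cite{BSV},
\begin{equation}\label{EqAtoms}
\sum_{\lambda\in\mathbb R}\mu_T(\{\lambda\})\leqslant1-\Sigma(T).
\end{equation}
The \emph{core} of a tree or forest is the union of its bi-infinite paths. Every line ensemble lies in the core.

\subsection{Main results.}
Let $x=(x_1,\ldots,x_k)$ be a finite, possibly empty, list with entries in $[-\infty,\infty)$. Denote by $x_{(1)}\geqslant x_{(2)}\geqslant\ldots$ its decreasing rearrangement, continued by $x_{(j)}=-\infty$ for $j>k$. With $a_+=\max\{a,0\}$, put
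\begin{align}
\Phi(x)&=\min\{1+x_{(1)},\,-x_{(2)}\},\label{EqPhi}\\
U(x)&=\tfrac12\big(1+x_{(1)}+x_{(3)}\big)_++\tfrac12\big(1+x_{(2)}+x_{(3)}\big)_+.\label{EqU}
\end{align}
For a probability measure $\nu$ on $[-\infty,\infty)$ let $X,X_1,X_2,\ldots$ have law $\nu$ and be independent of each other and of $N,\widehat N$. Consider the equation in distribution
\begin{equation}\label{EqRDE}
X\overset{d}{=}\Phi(X_1,\ldots,X_{\widehat N})
\end{equation}
and the functional
$$B(\nu)=\E\,U(X_1,\ldots,X_N).$$
The point mass at $-\infty$ solves \eqref{EqRDE}. All other solutions are called \em{nontrivial}\rm. Our results are the following.

\begin{Th}\label{ThMain}
Let $T=\UGW(\pi)$ be supercritical. Then
$$\Sigma(T)=\min\{B(\nu):\nu\text{ is a nontrivial solution of \eqref{EqRDE}}\}.$$
The minimum is attained at a solution supported on $\frac12\mathbb Z\cup\{-\infty\}$.
\end{Th}
\noindent If the tree is not supercritical, then either it is almost surely finite and $\Sigma(T)=0$, or $\pi$ is supported on $\{0,2\}$ and $\Sigma(T)=\pi_2$. The minimization cannot be dropped, as Example \ref{ExMin} shows.

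\begin{Th}\label{ThFinite}
Let $L$ be a maximal invariant line ensemble of a supercritical unimodular Galton--Watson tree $T$. Then almost surely all components of the forest obtained by deleting the vertices of $L$ from $T$ are finite.
\end{Th}

The remaining statements hold for arbitrary unimodular trees.
\begin{Th}\label{ThDegree}
Let $(T,o)$ be a unimodular tree with all degrees at most $d$, where $d\geqslant3$, and let $m=\E\deg(o)$. Then
\begin{equation}\label{EqDegree}
\Sigma(T)\geqslant\frac{m-2}{d-2}\geqslant 3\,\frac md-2.
\end{equation}
If all degrees are at least $2$, then $\Sigma(T)\geqslant m/d$. The first inequality in \eqref{EqDegree} is attained for every $d\geqslant 3$ and $m\in[2,d]$. The bound $m/d$ is attained by every biregular tree with degrees $2\leqslant a<d$.
\end{Th}
\noindent Thus the answer to Question 1.12 of \cite{BSV} is positive with $f(x)=(3x-2)_+$. The case $d=3$ shows that this function cannot be increased at any point of $[\frac23,1]$. For $d=2$ the question has to be restricted to infinite trees, since finite paths contain no lines, and then $T=\mathbb Z$.

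\begin{Prop}\label{PropSecond}
If $m=\E\deg(o)>2$ and $\E\deg(o)^2<\infty$, then
$$\Sigma(T)\geqslant\frac{(m-2)^2}{2\,\E\deg(o)^2}.$$
The constant $\frac12$ is the best possible.
\end{Prop}
\noindent Theorem 1.6 of \cite{BSV} gives this inequality with the constant $\frac16$. The spectral consequences are as follows.

\begin{Co}\label{CoSpectral}
In the setting of Theorem \ref{ThDegree} the continuous part of $\mu_T$ has mass at least $(m-2)/(d-2)$, and at least $m/d$ if all degrees are at least $2$. Both bounds are attained by the examples of Theorem \ref{ThDegree}. For a supercritical tree $\UGW(\pi)$ this mass is at least the minimum in Theorem \ref{ThMain}.
\end{Co}

\section{Marked trees and generating functions.}\label{SecMarked}
In this section we prepare the two kinds of markings used later: random sets of edges with prescribed local distributions, and solutions of recursions along directed edges.

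\subsection{Gluing local distributions.}
\begin{Lm}\label{LmGlue}
Let $(T,o)$ be a unimodular marked tree. Suppose that to each vertex $v$ we assign a probability distribution $\rho_v$ on the subsets of the set of edges at $v$, by a Borel rule which commutes with isomorphisms of marked trees. Suppose that every edge $vw$ has the same probability of being selected under $\rho_v$ and under $\rho_w$. Then there is an invariant random set of edges whose restriction to the edges at $v$ has conditional law $\rho_v$, given the marked tree, for every $v$.
\end{Lm}
\begin{proof}
Sample the edges at $o$ from $\rho_o$. Moving away from $o$, sample the edges at each new vertex $v$ from $\rho_v$ conditioned on the state of the edge by which $v$ was reached. Let $\rho_e$ be the common law of the state of an edge $e$. For a finite subtree $S$ containing $o$, a configuration $\sigma$ on the edges meeting $S$ has probability
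$$\prod_{v\in V(S)}\rho_v(\sigma_v)\Big/\prod_{e\in E(S)}\rho_e(\sigma_e),$$
where $0/0=0$. This expression does not involve the choice of $o$ in $S$, so the conditional law of the configuration does not depend on the root. Taking conditional expectations in \eqref{EqMTP} proves invariance.
\end{proof}

\subsection{Recursions on Galton--Watson trees.}
The next lemma is a standard part of the objective method \cite{AS}.
\begin{Lm}\label{LmMessages}
Let $\Psi$ be a symmetric Borel function of finite lists, and let $\nu$ solve the equation $X\overset{d}{=}\Psi(X_1,\ldots,X_{\widehat N})$. Then $\UGW(\pi)$ has an invariant marking $X(v,w)$ of its directed edges such that
\begin{equation}\label{EqMessages}
X(v,w)=\Psi\big(X(w,u):u\sim w,\ u\neq v\big)\quad\text{for all }v\sim w.
\end{equation}
Given $\deg(o)$, the variables $X(o,w)$, $w\sim o$, are independent with law $\nu$.
\end{Lm}
\begin{proof}
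Take a Galton--Watson tree with offspring $\widehat N$. Put independent variables of law $\nu$ on generation $j$ and compute the earlier generations by $\Psi$. Since $\nu$ is a solution, these laws are consistent as $j$ varies. Kolmogorov's theorem gives a labelled tree $\mathcal T$ in which each label is obtained by applying $\Psi$ to the labels of the children, and the label of the root has law $\nu$.

Attach $N$ independent copies of $\mathcal T$ to $o$. If $w$ is a child of $v$, let $X(v,w)$ be the label of $w$. The marks of the edges directed towards $o$ are then determined by \eqref{EqMessages}, successively in the distance from $o$.

Now bias by $\deg(o)$ and choose a uniform neighbor $w$ of $o$. We obtain two independent copies of $\mathcal T$, with root labels $X(o,w)$ and $X(w,o)$, joined by the edge $ow$. All other marks are determined by \eqref{EqMessages}. This description is symmetric in $o$ and $w$, which is \eqref{EqMTP} for neighbors.
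\end{proof}

\subsection{Computing the generating functions.}\label{SubsecGen}
We first explain where our recursion comes from. Give a subgraph of a finite tree the weight which is the product of a factor $1$, $\epsilon z$ or $z$ for each vertex of degree $0$, $1$ or $2$, and $0$ for each vertex of larger degree. For a branch hanging from an edge, let $R$ be the ratio of the generating functions of the branch with this edge present and absent. Deleting the top vertex splits the branch into smaller branches, with ratios $R_1,\ldots,R_k$, and so
\begin{equation}\label{EqR}
R=\frac{z\big(\epsilon+\sum_jR_j\big)}{1+z\big(\epsilon\sum_jR_j+\sum_{i<j}R_iR_j\big)}.
\end{equation}
We take $z=e^n$, $\epsilon=e^{-n^2}$ and $R_j=e^{nx_j}$, where $n$ is a positive integer. For a list $x=(x_1,\ldots,x_k)$ let $x^+$ be the list with the additional entry $x_0=-n$. Then \eqref{EqR} says that $R=e^{n\Phi_n(x)}$, where
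\begin{equation}\label{EqPhin}
\Phi_n(x)=\frac1n\log\frac{\sum_{0\leqslant j\leqslant k}e^{n(1+x_j)}}{1+\sum_{0\leqslant i<j\leqslant k}e^{n(1+x_i+x_j)}}.
\end{equation}
Set $\gamma_n(k)=\frac2n\log(k+2)$.

\begin{Lm}\label{LmPhin}
For every list $x$ of length $k$ one has
$$-\infty<\Phi_n(x)\leqslant n,\qquad |\Phi_n(x)-\Phi(x^+)|\leqslant\gamma_n(k).$$
The equation $X\overset{d}{=}\Phi_n(X_1,\ldots,X_{\widehat N})$ has a solution $\nu_n$ on $(-\infty,n]$.
\end{Lm}
\begin{proof}
The right side of \eqref{EqR} is positive and is at most $\max\{z\epsilon,1/\epsilon\}=e^{n^2}$. This gives the first claim. The numerator and the denominator in \eqref{EqPhin} each have at most $(k+2)^2$ terms. Replacing each by its largest term changes $\Phi_n(x)$ by at most $\gamma_n(k)$ and gives
$$1+x^+_{(1)}-\big(1+x^+_{(1)}+x^+_{(2)}\big)_+=\Phi(x^+).$$
Finally, $\Phi_n$ is continuous on $[-\infty,n]^k$ for each $k$. Hence it induces a continuous map of the compact convex set of probability measures on $[-\infty,n]$ into itself. The Schauder--Tychonoff theorem gives a fixed point, which has no mass at $-\infty$ because $\Phi_n$ is finite.
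\end{proof}

\section{Proof of Theorem \ref{ThMain}.}\label{SecMain}
In this section $T=\UGW(\pi)$ is supercritical.

\subsection{Two local identities.}
We write $x^{\setminus j}$ for the list $x$ with its $j$th entry deleted. Both bounds on $\Sigma(T)$ rest on the following computation.
\begin{Lm}\label{LmLocal}
Let $x$ be a nonempty list of $k$ real numbers, and put
$$a_j=\tfrac12\big(x_j-\Phi(x^{\setminus j})\big),\qquad b_j=x_j+\Phi(x^{\setminus j}),\qquad M(x)=(1+x_{(1)}+x_{(2)})_+.$$
Then
\begin{equation}\label{EqLocalB}
M(x)-\tfrac12\sum_j(b_j)_+=U(x),
\end{equation}
and, if $k\geqslant2$,
\begin{equation}\label{EqLocalA}
\max_{i\neq j}\,(1+a_i+a_j)=U(x).
\end{equation}
\end{Lm}
\begin{proof}
For $k=1$ all terms of \eqref{EqLocalB} vanish. Let $k\geqslant2$ and $x_1\geqslant x_2\geqslant\ldots$, with $x_3=-\infty$ if $k=2$. Put
$$M=M(x),\qquad p=(1+x_1+x_3)_+,\qquad r=(1+x_2+x_3)_+.$$
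Then $M\geqslant p\geqslant r\geqslant0$ and $U(x)=\frac12(p+r)$. By \eqref{EqPhi},
$$\Phi(x^{\setminus1})=1+x_2-r,\qquad \Phi(x^{\setminus2})=1+x_1-p,\qquad \Phi(x^{\setminus j})=1+x_1-M\quad(j\geqslant3).$$
Hence $b_1=1+x_1+x_2-r$, $b_2=1+x_1+x_2-p$, and $b_j\leqslant0$ for $j\geqslant3$. If $M=0$, then all $b_j\leqslant0$ and both sides of \eqref{EqLocalB} vanish. If $M>0$, then $b_1=M-r$ and $b_2=M-p$ are nonnegative, and \eqref{EqLocalB} follows.

Next,
$$2a_1=x_1-x_2-1+r,\qquad 2a_2=x_2-x_1-1+p,\qquad 2a_j=x_j-x_1-1+M\quad(j\geqslant3).$$
Since $p-r\leqslant x_1-x_2$ and $M-p\leqslant x_2-x_3$, we have $a_1\geqslant a_2\geqslant a_j$ for $j\geqslant3$. So the maximum in \eqref{EqLocalA} equals $1+a_1+a_2=\frac12(p+r)$.
\end{proof}

\subsection{Every nontrivial solution gives an upper bound.}\label{SubsecUpper}
Let $\nu$ be a nontrivial solution of \eqref{EqRDE} with $B(\nu)<\infty$. Let $X(v,w)$ be the marking given by Lemma \ref{LmMessages} for $\Psi=\Phi$, and put
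$$U_v=U\big(X(v,w):w\sim v\big).$$
Then $U_v\geqslant0$ and $\E U_o=B(\nu)$.

We have $\Phi(x)=-\infty$ exactly when $x$ has no finite entry. Thus $\nu(\{-\infty\})$ is a fixed point of $\varphi$, and by nontriviality it equals $q$. If the branch of $T$ entered through $(v,w)$ is finite, then $X(v,w)=-\infty$ by induction. For an edge leaving the root both events have probability $q$. Consequently, almost surely, $X(v,w)$ is finite if and only if the corresponding branch is infinite.

On the edges of the core we can therefore define the real numbers
$$\alpha(v,w)=\tfrac12\big(X(v,w)-X(w,v)\big)=-\alpha(w,v).$$
At a vertex $v$ of the core, the finite entries of the list $(X(v,w))_{w\sim v}$ are those indexed by the neighbors in the core. Entries equal to $-\infty$ affect neither $\Phi$ nor $U$. So \eqref{EqMessages} and \eqref{EqLocalA} give
\begin{equation}\label{EqDual}
1+\alpha(v,w)+\alpha(v,w')\leqslant U_v
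\end{equation}
for any two distinct neighbors $w,w'$ of $v$ in the core.

\begin{Prop}\label{PropUpper}
Let $L$ be an invariant line ensemble, taken conditionally independent of the marks $X$ given $T$. Then
$$\PP(o\in L)\leqslant\E\big[U_o\one_{o\in L}\big]\leqslant B(\nu).$$
\end{Prop}
\begin{proof}
The function $\alpha$ need not be integrable, so we truncate it. Let $c_K(t)=\max\{-K,\min\{t,K\}\}$. If $o\in L$, let $w,w'$ be its two neighbors along $L$, and put
$$S=\alpha(o,w)+\alpha(o,w'),\qquad S_K=c_K(\alpha(o,w))+c_K(\alpha(o,w')).$$
Put $S=S_K=0$ if $o\notin L$. The function $c_K\circ\alpha$ is bounded and antisymmetric, so $\E S_K=0$ by \eqref{EqMTP}. As $c_K$ is odd, nondecreasing and $1$-Lipschitz, $S_K$ lies between $0$ and $S$. In particular $S_K\leqslant U_o$ by \eqref{EqDual}. Since $U_o$ is integrable and $S_K\to S$, Fatou's lemma and \eqref{EqDual} yield
$$0=\limsup_{K\to\infty}\E S_K\leqslant\E S\leqslant\E\big[(U_o-1)\one_{o\in L}\big].\qedhere$$
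\end{proof}
\noindent It follows that $\Sigma(T)\leqslant B(\nu)$ for every nontrivial solution $\nu$.

\subsection{Construction of an ensemble.}
Let $\nu_n$ be the measures from Lemma \ref{LmPhin}.
\begin{Prop}\label{PropLower}
One has $\limsup_{n\to\infty}B(\nu_n)\leqslant\Sigma(T)$.
\end{Prop}
\begin{proof}
Fix $n$, and let $X(v,w)\in(-\infty,n]$ be the marking of Lemma \ref{LmMessages} for $\Psi=\Phi_n$ and $\nu=\nu_n$. Consider a vertex $v$ with neighbors $w_1,\ldots,w_k$. Put $x_j=X(v,w_j)$ and $x_0=-n$. Choose a subset $\sigma_v\subset\{0,\ldots,k\}$ of size $0$ or $2$ with probability proportional to $e^{ns(\sigma_v)}$, where
$$s(\varnothing)=0,\qquad s(\{i,j\})=1+x_i+x_j.$$
Select the edges $vw_j$ with $j\in\sigma_v$, $j\geqslant1$. By \eqref{EqPhin} and \eqref{EqMessages}, the odds that $vw_j$ is selected are
$$\exp\big(nx_j+n\Phi_n(x^{\setminus j})\big)=\exp\big(nX(v,w_j)+nX(w_j,v)\big).$$
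This is symmetric in $v$ and $w_j$. By Lemma \ref{LmGlue} there is an invariant set of edges $L_n$ with these local distributions. Its degrees are at most $2$, and $v$ has degree $1$ exactly when $0\in\sigma_v$. Let
$$\theta_n=\PP(\deg_{L_n}(o)\geqslant1),\qquad\delta_n=\PP(\deg_{L_n}(o)=1).$$

From now on $v=o$ and $\gamma=\gamma_n(\deg o)$. The definition of $s$ gives
\begin{equation}\label{EqScore}
\E s(\sigma_o)=\theta_n-n\delta_n+\E\sum_{w:\,ow\in L_n}X(o,w).
\end{equation}
For a distribution proportional to $e^{ns}$ on a finite set, the sum of its entropy and $n$ times the mean of $s$ is $\log\sum e^{ns}\geqslant n\max s$. Here the set has at most $(k+2)^2$ elements and $\max s=M(x^+)$. Therefore
\begin{equation}\label{EqEntropy}
\E s(\sigma_o)\geqslant\E M(x^+)-\E\gamma.
\end{equation}
Since $X\leqslant n$ and $\E\gamma<\infty$, all expectations in \eqref{EqScore} and \eqref{EqEntropy} are finite.

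Let $b_0,\ldots,b_k$ be the numbers of Lemma \ref{LmLocal} for the list $x^+$. By Lemma \ref{LmPhin}, $X(o,w_j)+X(w_j,o)\leqslant b_j+\gamma$ for $j\geqslant1$. We apply \eqref{EqMTP} to the nonnegative function $(n-X(v,w))\one_{vw\in L_n}$ and use that $o$ has at most two edges in $L_n$. This gives
\begin{align*}
\E\sum_{w:\,ow\in L_n}X(o,w)&=\tfrac12\E\sum_{w:\,ow\in L_n}\big(X(o,w)+X(w,o)\big)\\
&\leqslant\tfrac12\E\sum_{j=0}^k(b_j)_++\E\gamma.
\end{align*}
Combine this with \eqref{EqScore}, \eqref{EqEntropy} and \eqref{EqLocalB}. Since adding an entry to a list does not decrease $U$, we obtain
\begin{equation}\label{EqKey}
\theta_n-n\delta_n\geqslant\E U(x^+)-2\E\gamma\geqslant B(\nu_n)-\frac4n\E\log(N+2).
\end{equation}

As $\theta_n\leqslant1$ and $B(\nu_n)\geqslant0$, inequality \eqref{EqKey} shows that $\delta_n\to0$. Hence every subsequential limit of $(T,L_n,o)$ is an invariant line ensemble, whose density is the corresponding limit of $\theta_n$. Thus $\limsup\theta_n\leqslant\Sigma(T)$, and the claim follows from \eqref{EqKey}.
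\end{proof}

\subsection{Passing to the limit.}
It remains to show that the measures $\nu_n$ escape neither to $+\infty$ nor entirely to $-\infty$.
\begin{Lm}\label{LmLimit}
A subsequence of $(\nu_n)$ converges weakly on $[-\infty,\infty)$ to a nontrivial solution $\nu$ of \eqref{EqRDE}, and $B(\nu)=\Sigma(T)$.
\end{Lm}
\begin{proof}
Choose $k\geqslant3$ with $\pi_k>0$. If three entries of a list are at least $y\geqslant0$, then $U\geqslant1+2y$. So
$$\pi_k\,\nu_n([y,\infty))^3(1+2y)\leqslant B(\nu_n).$$
By \eqref{EqKey} the right side is bounded in $n$. Hence $(\nu_n)$ is tight on $[-\infty,\infty)$, and we let $\nu$ be a subsequential limit.

For each $k$ the functions $\Phi$ and $U$ are continuous on $[-\infty,\infty)^k$. By Lemma \ref{LmPhin}, $\Phi_n(x^{(n)})\to\Phi(x)$ whenever $x^{(n)}\to x$ in this space. Therefore $\nu$ solves \eqref{EqRDE}. Since $U\geqslant0$, Fatou's lemma and Proposition \ref{PropLower} give $B(\nu)\leqslant\Sigma(T)$.

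To prove that $\nu$ is nontrivial, choose $K$ with
$$m_K:=\sum_{k=1}^Kk\,\PP(\widehat N=k)>1.$$
Let $n\geqslant2$ be so large that $\gamma_n(K)\leqslant\frac12$, and put $t_n=\nu_n([-1,\infty))$. Below $x$ is a list of length between $1$ and $K$.

First, $t_n>0$. Otherwise the maximum $y$ of the support of $\nu_n$ satisfies $y\leqslant-1$. If all entries of $x$ are at most $y$ and one of them is at least $y-\frac14$, then $\Phi(x^+)\geqslant y+\frac34$, so $\Phi_n(x)\geqslant y+\frac14$. This event has positive probability for $x=(X_1,\ldots,X_{\widehat N})$, contrary to the choice of $y$.

Second, if exactly one entry of $x$ is at least $-1$, then $\Phi(x^+)\geqslant0$, so $\Phi_n(x)\geqslant-1$. Hence
$$t_n\geqslant m_K\,t_n(1-t_n)^K,\qquad\text{and so}\qquad t_n\geqslant1-m_K^{-1/K}.$$
The set $[-1,\infty)$ is closed, so $\nu$ gives it positive mass. Thus $\nu$ is nontrivial, and $B(\nu)\geqslant\Sigma(T)$ by Proposition \ref{PropUpper}.
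\end{proof}

\subsection{Reduction to half-integers.}
For $0<\tau<\frac12$ and real $x$, let $r_\tau(x)$ be the integer nearest to $x$ if $\mathrm{dist}(x,\mathbb Z)<\tau$, and let $r_\tau(x)=\lfloor x\rfloor+\frac12$ otherwise. Put $r_\tau(\pm\infty)=\pm\infty$. The map $r_\tau$ is nondecreasing and odd, and it commutes with adding $1$. So it commutes with $\Phi$, and the image $\nu^\tau$ of the measure $\nu$ from Lemma \ref{LmLimit} is again a nontrivial solution.

Let $\tau$ be uniform on $(0,\frac12)$. Then $r_\tau(x)$ has mean $x$. Moreover, $1+r_\tau(x)+r_\tau(y)$ is nonnegative for all $\tau$ if $1+x+y\geqslant0$, and nonpositive for all $\tau$ if $1+x+y\leqslant0$. Therefore $(1+r_\tau(x)+r_\tau(y))_+$ has mean $(1+x+y)_+$. By \eqref{EqU}, the mean of $B(\nu^\tau)$ is $B(\nu)=\Sigma(T)$. Since $B(\nu^\tau)\geqslant\Sigma(T)$ for every $\tau$, equality holds for almost every $\tau$. This completes the proof of Theorem \ref{ThMain}.

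\section{The complement of a maximal ensemble: proof of Theorem \ref{ThFinite}.}\label{SecFinite}
Let $\nu$ attain the minimum in Theorem \ref{ThMain}. We use the notation of Subsection \ref{SubsecUpper}, with the maximal ensemble $L$ conditionally independent of the marks given $T$. Both inequalities of Proposition \ref{PropUpper} are now equalities. Hence $\E[U_o\one_{o\notin L}]=0$, and almost surely $U_v=0$ for every $v\notin L$.

Let $W$ be a component of the forest obtained by deleting the vertices of $L$ from the core. Since $W$ is a tree and $\alpha$ is antisymmetric, there is a function $h$ on $W$, unique up to an additive constant, such that $h(w)-h(v)=\alpha(v,w)$ for $v\sim w$. By \eqref{EqDual}, for distinct neighbors $w,w'$ of $v$ in $W$,
$$h(w)+h(w')-2h(v)\leqslant-1.$$
Fix $v_0\in W$ and let $A=\max_w\alpha(v_0,w)$, the maximum over its neighbors in the core. Summing along geodesics, we get
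$$h(v)\leqslant h(v_0)+Aj-\tfrac12j(j-1)\qquad\text{whenever }\mathrm{dist}(v_0,v)=j.$$
So $h$ attains its maximum on a finite nonempty subset of $W$, and this subset is determined by the marks.

Let every vertex of every such $W$ send a unit mass, divided equally among the points of maximum. By \eqref{EqMTP} the expected mass received at the root is at most $1$. Thus almost surely no vertex receives infinite mass, and all the components $W$ are finite.

An infinite supercritical Galton--Watson tree almost surely has more than one end, and hence a nonempty core. It is obtained from its core by attaching finitely many finite trees to each vertex. Every component of the complement of $L$ is therefore either one of these finite trees, or a finite set $W$ together with the trees attached to it. This proves the theorem.

\section{Proofs of Theorem \ref{ThDegree}, Proposition \ref{PropSecond} and Corollary \ref{CoSpectral}.}\label{SecDegree}
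\subsection{Forests of bounded degree.}
\begin{Lm}\label{LmForest}
Let $F$ be an invariant spanning subforest of a unimodular tree $(T,o)$, with degrees at most $d$, where $d\geqslant3$. Let $C$ be the core of $F$, and put $\deg_C(v)=0$ for $v\notin C$. Then
$$\Sigma(T)\geqslant\frac{\E\deg_C(o)}{d}\geqslant\frac{\E\deg_F(o)-2}{d-2}.$$
\end{Lm}
\begin{proof}
A vertex $v\in C$ has degree $k\in\{2,\ldots,d\}$ in $C$. Let $\rho_v$ select a uniformly chosen pair of edges of $C$ at $v$ with probability $k/d$, and no edge otherwise. For $v\notin C$ let $\rho_v$ select no edge. Every edge of $C$ is selected with probability $\frac kd\cdot\frac2k=\frac2d$ from either endpoint. By Lemma \ref{LmGlue} there is an invariant line ensemble of density $\kappa=\E\deg_C(o)/d$.

For the second inequality, delete from $F$ all vertices of degree at most $1$, and repeat this indefinitely. By K\"onig's lemma, the vertices which are never deleted are exactly those of $C$. Each vertex has at most one remaining edge at the time of its deletion. If it has one, let it send mass $1$ to each endpoint of that edge. Every edge of $F$ outside $C$ is used in this way, so $v$ receives at least $\deg_F(v)-\deg_C(v)$. By \eqref{EqMTP},
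$$\E\deg_F(o)-d\kappa\leqslant2\,\PP(o\notin C)\leqslant2(1-\kappa).$$
Rearranging gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{ThDegree}.}
Apply Lemma \ref{LmForest} with $F=T$. This gives the first inequality in \eqref{EqDegree}. If all degrees are at least $2$, then $C=T$ and we get $\Sigma(T)\geqslant m/d$. The second inequality in \eqref{EqDegree} is equivalent to $(d-3)(d-m)\geqslant0$.

Recall that the canopy tree is the local limit of finite binary trees. It has one end, and the degree of its root is $1$ or $3$ with equal probabilities. Let $T$ be the $d$-regular tree with probability $s$ and the canopy tree otherwise. Then $m=2+s(d-2)$. The canopy tree contains no line, so $\Sigma(T)\leqslant s=(m-2)/(d-2)$.

In the unimodular biregular tree with degrees $2\leqslant a<d$, the root has degree $d$ with probability $a/(a+d)$. Thus
\begin{equation}\label{EqBireg}
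m=\frac{2ad}{a+d},\qquad\E\deg(o)^2=ad.
\end{equation}
The two degrees alternate along any line. By \eqref{EqMTP}, half of the density of an ensemble is carried by vertices of degree $d$. Hence $\Sigma(T)\leqslant2a/(a+d)=m/d$.

\subsection{Proof of Proposition \ref{PropSecond}.}
Put $D=\E\deg(o)^2/(m-2)$ and $d=\lceil D\rceil$. Note that $D\geqslant m^2/(m-2)\geqslant8$. Let each vertex $v$ independently choose a uniformly random set of $(\deg(v)-d)_+$ of its edges, and let $F$ be obtained by deleting all chosen edges. Then $F$ has degrees at most $d$. By \eqref{EqMTP} and the inequality $(k-d)_+\leqslant k^2/(4d)$,
$$\E\deg_F(o)\geqslant m-2\,\E(\deg(o)-d)_+\geqslant m-\frac{\E\deg(o)^2}{2d}\geqslant2+\frac{m-2}2.$$
Since $d-2<D$, Lemma \ref{LmForest} gives $\Sigma(T)\geqslant(m-2)/(2D)$, as required.

For the biregular tree, $\Sigma(T)=m/d$ and \eqref{EqBireg} give
$$\frac{\Sigma(T)\,\E\deg(o)^2}{(m-2)^2}=\frac{am}{(m-2)^2}.$$
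Letting $d\to\infty$, so that $m\to2a$, and then $a\to\infty$, we obtain the limit $\frac12$.

\subsection{Proof of Corollary \ref{CoSpectral}.}
The lower bounds follow from \eqref{EqAtoms} and Theorems \ref{ThMain} and \ref{ThDegree}. The adjacency operator of the canopy tree has a complete set of finitely supported eigenfunctions \cite{AW}. So for the mixture considered above the atoms of $\mu_T$ have total mass at least $1-s$. For the biregular tree, $\mu_T$ has an atom at $0$ of mass $(d-a)/(d+a)=1-m/d$ (see \cite{GM}). In both cases the lower bound is an equality.

\section{Addendum: the equation in scalar form.}\label{SecAdd}
Let $\nu$ be supported on $\frac12\mathbb Z\cup\{-\infty\}$. For $y\in\frac12\mathbb Z$ put
$$t(y)=\nu([y,\infty)),\qquad u(y)=\nu([-\infty,-y])=1-t(\tfrac12-y).$$
By \eqref{EqPhi}, $\Phi(x)\geqslant y$ if and only if $x_{(1)}\geqslant y-1$ and $x_{(2)}\leqslant-y$. For $y\geqslant1$ this means that exactly one entry is at least $y-1$ and all others are at most $-y$. For $y\leqslant\frac12$ the event $x_{(1)}<y-1$ is contained in the event $x_{(2)}\leqslant-y$. So \eqref{EqRDE} is equivalent to the system
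$$t(y)=\begin{cases}
t(y-1)\,\varphi'(u(y)),& y\geqslant1,\\[2pt]
\varphi(u(y))+(1-u(y))\,\varphi'(u(y))-\varphi(1-t(y-1)),& y\leqslant\frac12,
\end{cases}$$
where $0\cdot\infty=0$. Its nontrivial solutions are the nonincreasing ones with $t(y)\to0$ as $y\to\infty$ and $t(y)\to1-q$ as $y\to-\infty$. For the local limit of the Erd\H os--R\'enyi graph of average degree $c>1$, the variable $N$ is Poisson with mean $c$ and $\varphi(s)=e^{c(s-1)}$.

The following example shows that different solutions can give different values of $B$.
\begin{Ex}\label{ExMin}
If all degrees are at least $3$, then the point mass at $0$ solves \eqref{EqRDE}, and its value of $B$ is $1$. Let $\pi_3=1-s$ and $\pi_D=s$, where $0<s<\frac12$. Call a vertex \emph{enclosed} if it has degree $3$ and all its neighbors have degree $D$. If a line ensemble has density $1$, then each enclosed vertex sends two of the edges of the ensemble to vertices of degree $D$, and each of the latter receives at most two. By \eqref{EqMTP}, the root is then enclosed with probability at most $s$. But this probability equals $(1-s)(sD/m)^3$, which tends to $1-s>s$ as $D\to\infty$. So for large $D$ we have $\Sigma(T)<1$, and the point mass at $0$ does not attain the minimum in Theorem \ref{ThMain}.
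\end{Ex}

\end{document}
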